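# Non-Uniform Linear Antenna Arrays for Line-of-Sight MIMO: Fundamental Limit and Near-Optimal Design at Every Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the placement of antennas in two linear apertures so as to maximize the effective multiplexing gain (EMG) of a line-of-sight MIMO link. Wang, Li, Peng, Liew and Vucetic posed this problem and treated a surrogate of it in the limit of infinite distance. We solve the problem itself, up to an absolute constant factor in the EMG threshold, for every distance and every number of streams $K$. The best ratio between the $K$-th and the first channel eigenvalues, over all placements of any number of antennas, is given to within that factor by an explicit elliptic-integral formula. It is attained by $K$ antenna groups at the projections of equally spaced points on a half-ellipse of prescribed eccentricity. For large $K$, at a fixed multiple of the Rayleigh distance, every other limiting distribution of the $K$ groups loses a number of decibels proportional to $K$. The formula also shows that no placement beats a densely filled uniform aperture by more than a constant number of decibels. For large apertures and small thresholds, the best possible gain lies between 3 dB and 6 dB.

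## I. Introduction

Millimeter wave links are often dominated by the line-of-sight (LoS) path, so their spatial multiplexing capability is set by geometry. Two uniform linear arrays (ULAs) produce an orthogonal channel at the Rayleigh distance [2]. Beyond that distance the weaker eigenmodes decay quickly. The relevant quantity is then the *effective multiplexing gain* (EMG) of [3], the number of channel eigenvalues within a prescribed factor of the largest.

Non-uniform linear arrays (NULAs) were first optimized by numerical search [4]. Wang et al. [1] asked for the placement that maximizes the EMG under fixed apertures. They replaced the EMG by a determinant and let the distance tend to infinity, which led to $K$ antenna groups at the Fekete points. They observed that this design can be suboptimal at finite distance, and proposed a projected circular arch whose angle is found numerically. Later work on movable antennas obtains weighted Fekete points and arcsine densities from truncated expansions [5]. The capacity bound of [6] covers all placements but has no aperture constraint.

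Much more is known when the geometry is given. A uniformly filled aperture has the prolate spheroidal spectrum. Its counting function obeys the Landau–Widom law [7], with uniform bounds in [8], [9], and an elliptic-integral formula gives its small eigenvalues up to polynomial factors [10]. Exponential rates for Fourier submatrices are obtained in [11], [12]. These results do not bound what an arbitrary placement can achieve, and a polynomial loss would already change the order of the gain in question.

This paper treats all placements at all distances. The contributions are as follows.

- We bound the ratio of the $K$-th to the first eigenvalue for every pair of linear arrays, by an explicit expression times an absolute constant (Theorem 1).
- We attain this bound up to an absolute constant with an *elliptic arch type (EAT)* deployment that uses exactly $K$ positions at each end (Theorem 2).
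- For a fixed threshold we bound the second-order term of the maximum EMG. At small thresholds, optimal placement is worth between 3 dB and 6 dB over a dense ULA (Theorem 3).
- We show that the elliptic distribution is necessary for $K$-group arrays (Theorem 4).

Several tools are borrowed. Interpolation at well-chosen nodes as a way to bound widths of band-limited classes is due to Melkman [13]. Our phase function is the WKB phase of the prolate functions [10], whose zeros serve as quadrature nodes in [14]. We also use a quadrature identity of de Branges type [15], Muckenhoupt's two-weight Hardy inequality [16] and the double large sieve [17], and we include proofs of the forms needed.

*Notations:* $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The complete elliptic integrals of modulus $k$ are $\mathbf K(k)$ and $\mathbf E(k)$. Lebesgue measure on $[-1,1]$ is $\mathcal L$. The space $PW_\tau$ consists of the functions in $L^2(\mathbb R)$ with spectrum in $[-\tau,\tau]$. We write $f^*(z)=\overline{f(\bar z)}$. Logarithms are natural.

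## II. Preliminaries

### A. System Model

We use the model of [1]. Let $L_t,L_r$ be the apertures projected perpendicular to the link, $D$ the distance and $\lambda$ the wavelength. The $M$ receive and $N$ transmit antennas have normalized positions $\alpha_m,\beta_l\in[-1,1]$, which may coincide. Up to a scalar and diagonal unitary factors, the channel matrix has entries

$$e^{i\tau\alpha_m\beta_l},\qquad \tau=\frac{\pi L_tL_r}{2\lambda D}.\tag{1}$$

For nonzero finite measures $\mu,\nu$ on $[-1,1]$, define

$$F_{\mu\nu}:L^2(\nu)\to L^2(\mu),\qquad F_{\mu\nu}g(x)=\int e^{i\tau xy}g(y)\,d\nu(y).\tag{2}$$

Let $\sigma_1\ge\sigma_2\ge\cdots$ be its singular values. If $\mu$ puts mass $1/M$ at each $\alpha_m$ and $\nu$ puts mass $1/N$ at each $\beta_l$, the channel eigenvalues are $MN\sigma_k^2$. The EMG at threshold $\Gamma\in(0,1)$ is the largest $K$ such that

$$\rho_K(\mu,\nu):=\sigma_K^2/\sigma_1^2\ \ge\ \Gamma.\tag{3}$$

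Let $\rho_K^*(\tau)$ be the supremum of $\rho_K$ over all arrays, and let $d^*(\tau,\Gamma)$ be the maximum EMG. Problem P1 of [1] asks for the least $\tau$ at which (3) can hold.

The singular values increase with the measures. They are also weakly continuous in the measures, because the kernel is a uniform limit of continuous finite-rank kernels. Hence $\rho_K^*$ is also the supremum over all measures. It is nondecreasing in $\tau$, since an array need not fill its aperture.

### B. Uniform Arrays and the Rayleigh Distance

At $\tau=\pi K/2$, the positions $(2j-K-1)/K$ at both ends give an orthogonal $K\times K$ channel. Thus $\rho_K^*=1$ for $K\le2\tau/\pi$.

The limit of ever denser ULAs is $\mu=\nu=\mathcal L$, which we call the *dense ULA*. By the Landau–Widom theorem [7], for fixed $\Gamma$ and $\tau\to\infty$ its EMG is

$$\frac{2\tau}{\pi}+\frac{1}{\pi^2}\log\frac{1-\Gamma}{\Gamma}\,\log\tau+o(\log\tau).\tag{4}$$

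## III. Non-Asymptotic Analysis

For $r>1$, let

$$p(x)=\sqrt{\frac{r^2-x^2}{1-x^2}}.\tag{5}$$

Given $K>2\tau/\pi$, define $r$ as the unique solution of

$$K=\frac{\tau}{\pi}\int_{-1}^1p(x)\,dx=\frac{2\tau}{\pi}\,r\,\mathbf E(1/r),\tag{6}$$

and put

$$A=\tau\int_1^r|p(x)|\,dx=\tau r\,[\mathbf K(k')-\mathbf E(k')],\qquad k'=\sqrt{1-r^{-2}}.\tag{7}$$

For $K\le2\tau/\pi$, set $r=1$ and $A=0$. Finally, let

$$R_K(\tau)=\Big(1+\frac1\tau\Big)\,r\,e^{-2A}.\tag{8}$$

**Theorem 1.** *There is an absolute constant $C$ such that, for all $K\ge2$, all $\tau>0$ and all $\mu,\nu$,*

$$\rho_K(\mu,\nu)\le C\,R_K(\tau).$$

The proof is in Appendix C. We approximate $e^{i\tau xy}$ by a kernel of rank $K-1$ whose error is largest near the corners of $[-1,1]^2$. An array can amplify this error by crowding its edges, but crowding also raises $\sigma_1$. A two-weight Hardy inequality shows that the second effect always compensates for the first.

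## IV. NULA Deployment Optimization

### A. Elliptic Arch Type (EAT) Distribution

Draw the half-ellipse with major axis $[-1,1]$ and eccentricity $1/r$, and cut it into $K$ arcs of equal length. Let $I_1,\dots,I_K$ be the projections of the arcs onto the axis, and let $x_1,\dots,x_K$ be the projections of their midpoints. Equivalently,

$$\tau\int_{-1}^{x_j}p(x)\,dx=\pi\Big(j-\frac12\Big).\tag{9}$$

As $r\to1$, the ellipse flattens and the $x_j$ become the Rayleigh ULA. As $r\to\infty$, it becomes a semicircle and the $x_j$ become the Chebyshev nodes.

The *groupwise EAT array* with $M\ge K$ antennas has $M_j$ antennas at $x_j$. The $M_j$ are any integers with sum $M$ such that

$$\big|M_j-1-(M-K)|I_j|/2\big|<1.\tag{10}$$

### B. Optimality at Every Distance

**Theorem 2.** *There are absolute constants $A_0,c>0$ such that the following hold whenever $K\ge2$ and $A\ge A_0$.*

*(a) For all $M,N\ge K$, the groupwise EAT arrays satisfy*

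$$\rho_K\ \ge\ \frac{c\,R_K(\tau)}{(1+K\sqrt A/M)\,(1+K\sqrt A/N)}.\tag{11}$$

*(b) The dense ULA satisfies $\rho_K(\mathcal L,\mathcal L)\ge c\,R_K(\tau)$.*

If $A<A_0$, we shorten the arrays until $A=A_0$. This gives the main result.

**Corollary 1.** *Uniformly in $K\ge2$ and $\tau>0$,*

$$\rho_K^*(\tau)\ \asymp\ R_K(\tau)\ \asymp\ \rho_K(\mathcal L,\mathcal L).\tag{12}$$

*In particular, for an absolute constant $C$, an EMG of $K$ is impossible if $\Gamma>CR_K(\tau)$, and groupwise EAT arrays achieve it if $\Gamma<R_K(\tau)/C$.*

The proofs are in Appendix E. By (11), about $K\sqrt A$ antennas per side suffice. With only one antenna per position the loss is a factor $O(A)$, which is logarithmic in $1/R_K$.

### C. The Maximum EMG at a Fixed Threshold

Define $g_-(\Gamma)$ and $g_+(\Gamma)$ by letting $\log(g_\mp/\Gamma)$ be, respectively, the lower and upper limits of

$$\frac{\pi^2\,\big(d^*(\tau,\Gamma)-2\tau/\pi\big)}{\log\tau}\qquad(\tau\to\infty).$$

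By (4), the corresponding number for the dense ULA is $1-\Gamma$.

**Theorem 3.** *For every $\Gamma\in(0,1)$ we have $\max(\Gamma,1-\Gamma)\le g_-\le g_+\le C$, with $C$ absolute. Moreover,*

$$2\le\liminf_{\Gamma\to0}g_-(\Gamma)\le\limsup_{\Gamma\to0}g_+(\Gamma)\le4.$$

The proof is in Appendix F. At small thresholds, optimizing the placement is therefore equivalent to relaxing the threshold of the dense ULA by 3 dB to 6 dB. The 3 dB gain is achieved by an EAT array facing a dense ULA.

### D. Necessity of the Elliptic Distribution

**Theorem 4.** *Let $K\to\infty$ and $\tau/K\to t\in(0,\pi/2)$, and choose $r$ so that $t\int_{-1}^1p=\pi$. Suppose that one of the two arrays occupies exactly $K$ distinct points, with any group sizes, and that $\log(\rho_K^*/\rho_K)=o(K)$. Then the empirical distribution of these points converges weakly to $(t/\pi)\,p(x)\,dx$.*

The proof is in Appendix G.

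## V. Discussions

**Comparison with earlier designs.** The $K$-element ULA, the Fekete points and the circular arches of [1] have limiting densities proportional to $(1-b^2x^2)^{-1/2}$, with $0\le b\le1$. None of these is proportional to $p$. By Theorem 4, each loses at least a positive multiple of $K$ decibels when $\tau/K\to t\in(0,\pi/2)$.

**An example.** For $r=\sqrt2$, equation (6) gives $K\approx1.91\cdot2\tau/\pi$, and (7) gives $A\approx0.585K$. Carrying 1.91 times the Rayleigh number of streams thus costs an eigenvalue spread of about 5.09 dB per stream, up to a bounded total. No placement avoids this cost.

**The long-distance limit.** Even as $\tau\to0$, the determinant criterion of [1] differs from the EMG criterion. By [1, Corollary 1], for fixed arrays,

$$\rho_K\sim\|P_\mu\|_\mu^2\,\|P_\nu\|_\nu^2\,\frac{\tau^{2K-2}}{((K-1)!)^2},$$

where $P_\mu,P_\nu$ are the monic orthogonal polynomials of degree $K-1$. Each squared norm is at most $4^{2-K}$. Equality holds at the Chebyshev extrema with half weights at the endpoints, a classical fact in experimental design [18]. For $K=3$ this gives $1/4$, against $2/9$ for equal Fekete groups.

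## VI. Conclusions

Within the model (1), the EMG of linear arrays is determined at every distance up to an absolute factor in the threshold, and an explicit elliptic arch attains it. We have not computed the absolute constants, and the proofs would give large values for them. The exact gain between 3 dB and 6 dB in Theorem 3 remains open, as does the problem for arbitrary planar arrays.

## VII. Appendices

### A. The Phase Function and the Nodes

In Appendices A–F, $n\ge1$ is an integer, $\tau<\pi n/2$, and $r,A,I_j,x_j$ are defined with $n$ in place of $K$. Put

$$\delta=r^2-1,\qquad\epsilon=e^{-A},\qquad\omega=\tau\delta/r,\qquad s_0=(\delta/r)\,\omega^{-2/3}.$$

On $(-1,1)$ we have $r\le p\le r/\sqrt{1-x^2}$. Together with the substitution $x^2=1+\delta\sin^2t$ in (7), this gives

$$n\le\tau r\le\pi n/2,\qquad\pi\omega/4\le A\le\pi\omega r/4.\tag{A1}$$

Also $r-1\asymp\delta/r$ and $\omega\le\tau r$, while $\omega\ge3\tau r/4\ge3/4$ if $r\ge2$. Unless stated otherwise, we assume $\omega\ge1/2$, and $o(1)$ refers to $\omega\to\infty$, uniformly in all other parameters.

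**The phase.** The principal branch $p(z)=(1+\delta/(1-z^2))^{1/2}$ is analytic, with positive real part, off the real set $1\le|x|\le r$. It interchanges $[0,1)$ and $[r,\infty)$, and $p(p(y))=y$. Throughout, $X=1-x^2$ and $Y=1-y^2$. For $z=p(y)$,

$$z^2-1=\frac{\delta}{Y},\qquad z^2-x^2=\frac{\delta+XY}{Y},\qquad p'(y)=\frac{\delta y}{Y^2z}.\tag{A2}$$

In the closed upper half-plane, let $\varphi(z)=\tau\int_1^zp$. Then $\varphi=\tau z+O(1)$ at infinity, and $\operatorname{Im}\varphi$ increases along vertical rays. On $[-1,1]$, $\varphi$ increases from $-\pi n$ to $0$.

On $\mathbb R$, the function $a=\operatorname{Im}\varphi$ is even and increases from $0$ to $A$ on $[1,r]$. For $\operatorname{Re}z\ge r$ we have $\varphi=iA+\vartheta$, where $\vartheta(z)=\tau\int_r^zp$ is real on $[r,\infty)$.

The function $\Psi=\cos\varphi$ is real on $(-r,r)$. By reflection it is analytic in

$$\Omega=\mathbb C\setminus\{x\in\mathbb R:|x|\ge r\}.$$

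Its only zeros are the $x_j$, and $\Psi(-z)=(-1)^n\Psi(z)$.

On $(1,r)$ we have $|p|^2\ge r(r-x)/\delta$, and $|p|\ge\sqrt3\,r/(2x)$ if $x\le r/2$. Hence, for $1\le x\le r$,

$$A-a(x)\ge\tfrac23\big((r-x)/s_0\big)^{3/2},\qquad e^{a(x)}\le2e^Ax/r\quad(\text{the latter if }n\ge2).\tag{A3}$$

Now let $z=r+is$ with $s>0$. Then $\operatorname{Re}[(z^2-r^2)\overline{(z^2-1)}]=s^2(s^2+4r^2-\delta)>0$, so $|\arg p|<\pi/4$. Also $|p|^2\ge2rs/(2rs+\delta)$, and $|p|^2\lesssim rs/\delta$ for $s\le s_0$. Therefore

$$\operatorname{Im}\vartheta\ge|\operatorname{Re}\vartheta|,\qquad|\vartheta|\lesssim(s/s_0)^{3/2}\ \ (s\le s_0),\qquad\operatorname{Im}\vartheta\gtrsim s/s_0\ \ (s\ge s_0).\tag{A4}$$

**The cells.** Let $q_j=\pi/(\tau p(x_j))=\pi/|\Psi'(x_j)|$, so that $q_j\le\pi/(\tau r)$. As a function of $\varphi$, the derivative $\xi=dx/d\varphi=1/(\tau p)$ satisfies

$$\xi''=-\frac{\delta(r^2+3x^2)}{\tau^2(r^2-x^2)^3}\,\xi.$$

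The fraction lies in $[0,4/\omega^2]$. Thus $\xi$ is nonnegative and concave, and $\xi\le2q_j/\pi$ on $I_j$. It follows that

$$x_j\pm\frac{q_j}4\in I_j,\qquad\frac{q_j}2\le|I_j|\le q_j,\qquad q_j=(1+o(1))|I_j|,\qquad\int_{I_j}\Psi^2\le\frac{q_j}2.\tag{A5}$$

Since $p\le1+\sqrt{\delta/X}$, every interval $I\subset[-1,1]$ has $\tau\int_Ip\lesssim\tau|I|+\tau\sqrt{\delta|I|}$. Taking $I=[x_n,1]$ gives $1-x_n\gtrsim1/(\tau^2\delta)$. Hence

$$\#\{j:x_j\in I\}\lesssim1+\tau|I|+\tau\sqrt{\delta|I|},\qquad p(x_j)\lesssim r\omega.\tag{A6}$$

**Two quadrature inequalities.** Let $\mu_0$ put mass $q_j$ at $x_j$. For $h\in\mathbb C^n$, write

$$\|h\|^2=\sum_jq_j|h_j|^2,\qquad v_h(z)=\sum_j\frac{h_j}{\Psi'(x_j)(z-x_j)}.$$

We claim that

$$\int_{\mathbb R}e^{-2a}|\Psi v_h|^2\le\|h\|^2,\qquad\sum_jq_j|f(x_j)|^2\le\int_{\mathbb R}|f|^2\quad(f\in PW_\tau).\tag{A7}$$

Let $b=-e^{2i\varphi}$. In the closed upper half-plane $|b|\le1$, and $b=1$ only at the nodes, where $b'=2\pi i/q_j$. By density, assume that $\hat f$ is smooth. Integrate $(1-b)v_hv_h^*$ and $2b(1-b)^{-1}ff^*$ around the upper half-plane, with indentations at the nodes. Taking real parts gives

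$$\int\operatorname{Re}(1-b)\,|v_h|^2=2\|h\|^2,\qquad\int\operatorname{Re}\frac{2b}{1-b}\,|f|^2=-\sum_jq_j|f(x_j)|^2.$$

Now (A7) follows from $4e^{-2a}|\Psi|^2=|1-b|^2\le2\operatorname{Re}(1-b)$ and $\operatorname{Re}\frac{2b}{1-b}\ge-1$.

### B. The Interpolation Remainder

For $\kappa\in\{0,\frac12\}$, let $w(z)=(r+\sqrt{r^2-z^2})^\kappa$ and $W=w\Psi$ on $\Omega$. Define

$$\ell_j(x)=\frac{W(x)}{W'(x_j)(x-x_j)},\qquad E(x,y)=e^{i\tau xy}-\sum_{j=1}^n\ell_j(x)e^{i\tau x_jy}.$$

Then $E(x,-y)=\overline{E(x,y)}$. Put $y_0=(16\omega)^{-1/3}\le1/2$ and $\gamma(y)=1/(\tau Y\max(y,y_0))$.

**Lemma 1.** *For $|x|\le1$, $0\le y<1$ and $z=p(y)$,*

$$E(x,y)=\epsilon W(x)z^{-\kappa}\left[\sqrt{\frac{2p'(y)}{\pi\tau}}\left(\frac{\zeta}{z-x}+\frac{(-1)^n\bar\zeta}{z+x}\right)+O\!\left(\frac{\gamma(y)}{z-|x|}\right)\right].\tag{B1}$$

*Here $\zeta$ depends only on $y$ and $|\zeta|=1$. If $\kappa=0$, then $\zeta=\exp(i\pi/4+i\tau\int_0^yp)$. If $\kappa=\frac12$ and $z\ge4r(1+\omega)$, then also $|E|\lesssim\epsilon\,\omega^{-1/2}$.*

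*Proof.* Apply the residue theorem in $\Omega$ to $e^{i\tau yt}/(W(t)(t-x))$. Large circles contribute nothing in the limit, by Jordan's lemma. This gives $E=W(x)[J(x,y)+(-1)^n\overline{J(-x,y)}]$, where

$$J(x,y)=\frac1\pi\int_r^\infty\frac{e^{i\tau yt}}{t-x}\operatorname{Im}\frac{m(t)}{\cos(iA+\vartheta(t))}\,dt,\qquad m(t)=\big(r-i\sqrt{t^2-r^2}\big)^{-\kappa}.$$

Note that $|m|=t^{-\kappa}$, and that $\arg m$ is monotone and bounded.

Expand $1/\cos(iA+\vartheta)=2\sum_{l\text{ odd}}(-1)^{(l-1)/2}\epsilon^le^{il\vartheta}$. The term $l=1$ contributes $(i\epsilon/\pi)(S_--S_+)$ to $J$, where

$$S_+=\int_r^\infty\frac{m\,e^{i(\tau yt+\vartheta)}}{t-x}\,dt,\qquad S_-=\int_r^\infty\frac{\bar m\,e^{i(\tau yt-\vartheta)}}{t-x}\,dt.$$

The function

$$V(t)=\frac{t^{-\kappa}}{(t-x)(1-p(t)^2)}=\frac{t+1}{\delta t^\kappa}\cdot\frac{t-1}{t-x}$$

is increasing. Set $B=V(z)/(\tau\max(y,y_0))=z^{-\kappa}\gamma(y)/(z-x)$. We show that

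$$S_+=O(B),\qquad S_-=\frac{\bar m(z)}{z-x}\sqrt{\frac{2\pi p'(y)}{\tau}}\;e^{i\tau\int_0^yp-i\pi/4}+O(B).\tag{B2}$$

We use the first-derivative test. If $u$ has monotone modulus and its argument has variation $O(1)$, then integration by parts gives $|\int u\,\Theta'e^{i\Theta}|\lesssim\sup|u|$. The phases of $S_\pm$ have derivatives $\tau(y\pm p(t))$.

*Case $y<y_0$.* The interval $[r,p(3y_0/2)]$ has length $O(\delta y_0^2/r)=O(1/(\tau y_0))$, so it contributes $O(B)$ to both integrals. On the remaining half-line, the test gives $O(B)$. The main term in (B2) is itself $O(B)$.

*Case $y\ge y_0$.* The test gives $S_+=O(V(r)/(\tau y))=O(B)$. For $S_-$, put $\Delta=yY/8$ and split the integral at $t_\pm=p(y\pm\Delta)$.

On $[t_+,\infty)$, $|u|$ decreases. On $[r,t_-]$, we have $|u|=V(t)(1-p^2)/(\tau(y-p))$, which increases. Both parts are therefore $O(B)$.

On $[t_-,t_+]$, substitute $t=p(\eta)$. The phase becomes

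$$\tau\int_0^yp-\tau\int_y^\eta(s-y)p'(s)\,ds.$$

On the disc $|\eta-y|\le2\Delta$ we have $|\eta/y-1|\le1/4$ and $|(1-\eta^2)/Y-1|\le9/16$. Hence the functions

$$p'(\eta),\qquad p(\eta)\pm x,\qquad r+i\eta\sqrt{\delta/(1-\eta^2)}\tag{B3}$$

are analytic there, with moduli comparable to their values at $y$. For the second one, use $p-1=\delta/((1-\eta^2)(p+1))$. The third one, raised to the power $-\kappa$, is $\bar m$.

By Cauchy's estimates, after rescaling $\eta-y$ by $\Delta$, the normalized phase and amplitude have uniformly bounded derivatives. The stationary phase formula with parameter $\Lambda=\tau p'(y)\Delta^2$ gives the main term of (B2), with error

$$O\!\left(\frac{z^{-\kappa}p'(y)\Delta}{(z-x)\Lambda}\right)=O(B).$$

This also holds for $\Lambda\le1$, trivially. So (B2) is proved.

The proof of (B2) did not use that $n$ is an integer. For $l\ge3$ we may thus apply it with $(l\tau,y/l)$ in place of $(\tau,y)$. Since $y/l\le1/3$, the $l$-th term is $O(\epsilon^lV(r)\sqrt\omega/\tau)$. Termwise integration is valid because the tails of these integrals tend to zero uniformly in $l$. By (A1), the terms with $l\ge3$ sum to $O(\epsilon V(r)/\tau)=O(\epsilon B)$. This proves (B1).

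For the last assertion, split $S_-$ at $Z=2r(1+\omega)$. Since $z\ge2Z$, we have $y-p(Z)\gtrsim1-p(Z)^2$. The test therefore bounds the part over $[r,Z]$ by $O(V(Z)/\tau)=O((r\omega)^{-1/2})$. The same bound covers $S_+$ and the terms $l\ge3$. The part over $[Z,\infty)$ is $O(\int_Z^\infty t^{-3/2}dt)=O((r\omega)^{-1/2})$. Finally, $|W|\le\sqrt{2r}$ on $[-1,1]$. ∎

Now take $\kappa=\frac12$, and let $E_0$ be the main term of (B1). Extend it to $y<0$ by conjugation and set it to zero at $|y|=1$. By (A2),

$$E_0=\frac{P(x,y)}{\delta+XY},\qquad\operatorname{rank}P\le2,\qquad|P|\le2\epsilon\,w(x)\sqrt{\frac{2\delta}{\pi\tau}}.\tag{B4}$$

Define the envelope

$$\Xi(x,y)=\frac{\sqrt{r\delta/\tau}}{\delta+XY}.$$

The error term in (B1) is $O\big(\epsilon\,\Xi\sqrt{z/(r\omega)}/\max(y,y_0)\big)$. We have $z\le2r$ when $y\le1/2$, and $\Xi\asymp\omega^{-1/2}$ when $z\ge4r(1+\omega)$. Hence, by Lemma 1 and continuity,

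$$|E|+|E_0|\lesssim\epsilon\,\Xi\ \text{ on }[-1,1]^2,\qquad|E-E_0|\lesssim\epsilon\,\omega^{-1/6}\,\Xi\ \text{ if }p(y)\le r\sqrt\omega.\tag{B5}$$

### C. Proof of Theorem 1

The norm of a kernel means its operator norm from $L^2(\nu)$ to $L^2(\mu)$.

**Lemma 2.** *For each $\eta>0$ there is $C_\eta$ such that, for all intervals $I,I'$,*

$$\mu(I)\nu(I')\le\sigma_1^2\left[(1+\eta)\frac{\tau|I||I'|}{2\pi}+C_\eta\right].$$

*Proof.* By restriction, translation and scaling, we may take $\tau=1$, $I=[-s,s]$ and $I'=[-1,1]$. Degenerate intervals follow by a limit.

By Plancherel's theorem, there is a smooth $u$ supported in some $[-b,b]$, with $b=b(\eta)$, such that $\|u\|_2^2\le(1+\eta)/\pi$ and $|\hat u|\ge1$ on $I'$. Here $\hat u(y)=\int u(t)e^{-ity}dt$. On $I\times I'$,

$$1=\int_{|t|\le s+b}e^{-ixy}\,u(x-t)\,\frac{e^{ity}}{\hat u(y)}\,dt.$$

Integrate against $\mu\times\nu$, bound the bilinear form by $\sigma_1$ for each $t$, and apply Cauchy–Schwarz in $t$. This gives

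$$\mu(I)\nu(I')\le\sigma_1\|u\|_2\big((2s+2b)\,\mu(I)\nu(I')\big)^{1/2},$$

which is the claim. ∎

Let $\bar\mu(s)=\mu\{X\le s\}$ and $\bar\nu(s)=\nu\{Y\le s\}$. Put

$$H(t)=\sup\{\bar\mu(s)\bar\nu(s'):\ s,s'\in[0,1],\ ss'\le t\}.$$

For fixed $x$,

$$\int_{XY\le t}\bar\nu(Y)^{-1/2}d\nu\le2\,\nu\{XY\le t\}^{1/2}\le2\sqrt{H(t)}\;\bar\mu(X)^{-1/2},$$

and the symmetric inequality holds for fixed $y$. By Schur's test, the kernel $\mathbf 1_{XY\le t}$ has norm at most $2\sqrt{H(t)}$. Consequently

$$\Big\|\frac1{\delta+XY}\Big\|\le\int_0^\infty\frac{2\sqrt{H(t)}}{(\delta+t)^2}\,dt.\tag{C1}$$

The set $\{X\le s\}$ consists of two intervals of length at most $s$. Lemma 2 thus gives $H(t)\lesssim\sigma_1^2(1+\tau\min(t,1))$. Treating $r\le2$ and $r\ge2$ separately, we obtain

$$\|\Xi\|^2\lesssim\sigma_1^2\,\frac{1+\tau\min(\delta,1)}{\omega}\lesssim\sigma_1^2\,\frac{1+1/\tau}{r}.\tag{C2}$$

The kernel $e^{i\tau xy}-E$ has rank at most $n$. By (B5) and (C2),

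$$\rho_{n+1}\lesssim(1+1/\tau)\,e^{-2A}/r.\tag{C3}$$

If $\omega<1/2$, or if $\tau\ge\pi n/2$, then $r<2$ and $A<1$. In these cases (C3) holds trivially.

Theorem 1 is trivial for $K\le2\tau/\pi$. Otherwise, let $(r,A)$ and $(r',A')$ be the parameters for $K$ and $K-1$. Since $\tau r'\ge K-1$, (A1) gives $r\le\pi r'$. Regarding $n$ as a real variable, we have

$$\frac{dn}{dr}=\frac{2\tau}\pi\mathbf K(1/r)\ge\tau,\qquad\frac{dA}{dr}=\tau\mathbf K(k')\le\tau(\log r+2).$$

Hence $A-A'\le\log r+2$, and so $e^{-2A'}/r'\lesssim re^{-2A}$. Now apply (C3) with $n=K-1$. ∎

### D. Band-Limited Interpolation at the EAT Nodes

**Lemma 3.** *Let $n\ge2$. There is a linear map $h\mapsto f_h\in PW_\tau$ with $f_h(x_j)=h_j$ such that*

$$\text{(i) }\|f_h\|_2^2\lesssim\frac{e^{2A}}{r}\|h\|^2,\qquad\text{(ii) }\|f_h\|_2^2\le\Big(\frac12+o(1)\Big)e^{2A}\|h\|^2,\qquad\text{(iii) }\int_{-1}^1|f_h|^2\gtrsim\|h\|^2.$$

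*Proof.* We first turn $\Psi$ into an entire function. Let $\Psi_0=\Psi$ for $|\operatorname{Re}z|<r$ and $\Psi_0=e^A\cos\vartheta$ for $\operatorname{Re}z>r$. Extend it by $\Psi_0(-z)=(-1)^n\Psi_0(z)$.

At $z=r+is$, the ratio of the left to the right boundary value of $\Psi_0$ is $e^{\chi(s)}$, where

$$\chi(s)=\log\frac{1+\epsilon^2e^{2i\vartheta}}{1+e^{2i\vartheta}}\quad(s\ge0),\qquad\chi(-s)=\overline{\chi(s)}.$$

By (A4), $|\chi(s)|\lesssim e^{-c|s|/s_0}$, and $|\operatorname{Im}\chi(s)|\lesssim|s/s_0|^{3/2}$ for $|s|\le s_0$. Define

$$\Phi(z)=\frac1{2\pi}\int_{\mathbb R}\frac{\chi(s)\,ds}{r+is-z},\qquad Q(z)=e^{-\Phi(z)-\Phi(-z)}.$$

The function $\chi$ is Lipschitz and decays exponentially. So $\Phi$ is bounded and, by the Plemelj formula, its left value minus its right value is $\chi$. Hence $Q\Psi_0$ is entire, and it is $O(e^{\tau|\operatorname{Im}z|})$ for fixed parameters. For real $x$,

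$$\Phi(x)=\frac1\pi\int_0^\infty\frac{(r-x)\operatorname{Re}\chi+s\operatorname{Im}\chi}{(r-x)^2+s^2}\,ds=O\!\left(\min\Big(1,\frac{s_0}{|r-x|}\Big)\right).\tag{D1}$$

Thus $Q\asymp1$ on $\mathbb R$, and $Q(x_j)=1+o(1)$. Set

$$h_j'=h_j/Q(x_j),\qquad v=v_{h'},\qquad f_h=Q\Psi_0v.$$

Then $f_h\in PW_\tau$ and $f_h(x_j)=h_j$.

We have $|v(z)|\le\pi^{-1}\sum_jq_j|h_j'|/|z-x_j|$. Let $r_1=(1+r)/2$. For $|\operatorname{Re}z|\ge r_1$, the function $t\mapsto|z-t|$ is constant on each cell up to a factor $1+O(1/\omega)$. Between $[-1,1]$ and its complement, the kernel $1/(\pi|x-t|)$ is a piece of the Hilbert transform up to signs, so it has norm at most 1. With (A5), we get

$$|v(z)|^2\lesssim\frac r\delta\|h\|^2\quad(|\operatorname{Re}z|\ge r_1),\qquad\int_{|x|>r}|v|^2\le(1+O(\omega^{-2/3}))\|h\|^2.\tag{D2}$$

(i) For $r\le4$, use (A7) and (D2). Let $r>4$. On $|x|\le2$, (A7) and (A3) give a contribution $O(e^{2A}r^{-2}\|h\|^2)$. On $|x|\ge2$, use $|v|\lesssim\|h\|/|x|$ and $|\Psi_0|\lesssim e^A\min(1,|x|/r)$.

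(ii) By (A7) and (A3), the set $|x|\le r_1$ contributes $O(e^{2A-c\omega}\|h\|^2)$. By (A3) and (D2), the set $r_1\le|x|\le r$ contributes $O(e^{2A}(s_0r/\delta)\|h\|^2)$, and $s_0r/\delta=\omega^{-2/3}$.

On $x>r$ we have $|f_h|^2=\frac12e^{2A}Q^2(1+\cos2\vartheta)|v|^2$. The interval $[r,r+s_0\omega^{1/3}]$ is negligible by (D2), and beyond it $Q=1+o(1)$ by (D1). Rotating the path to the ray $r+is$ and using (A4) and (D2) gives

$$\int_r^\infty e^{2i\vartheta}vv^*\,dx=O(\omega^{-2/3})\|h\|^2.$$

The half-line $x<-r$ is treated in the same way. Now (ii) follows from (D2).

(iii) Let $0<s\le\eta q_j$ with $\eta\le1/8$. By the bound on $\xi$, $|\Psi(x_j\pm s)|\ge s/q_j$. By (A5), $|x_j-x_k|\ge(q_j+q_k)/4$ for $k\ne j$. Expanding $v(x_j+s)-v(x_j-s)$ therefore gives

$$|\Psi v|(x_j+s)+|\Psi v|(x_j-s)\ge\frac2\pi|h_j'|-C\eta^2T_j,\qquad T_j=q_j\sum_{k\ne j}\frac{q_k|h'_k|}{(x_j-x_k)^2}.$$

At every point of $I_j$, $T_j$ is at most a constant times the Hardy–Littlewood maximal function of $\sum_k|h'_k|\mathbf 1_{I_k}$. Hence $\sum_jq_jT_j^2\lesssim\|h\|^2$. Square, integrate in $s$, sum over $j$, and take $\eta$ to be a small absolute constant. ∎

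We write

$$f_h(x)=\int_{-1}^1e^{i\tau xy}g_h(y)\,dy,\qquad\|g_h\|_2^2=\frac{\tau}{2\pi}\|f_h\|_2^2.\tag{D3}$$

### E. Proofs of Theorem 2 and Corollary 1

Take $n=K$ and $\kappa=0$. By (A1), a large $A$ forces $r$ or $\omega$ to be large, and $\omega\ge1/2$ in either case.

**Step 1: the remainder at the nodes.** Define $T:L^2(\mu_0)\to L^2(\mathcal L)$ by $Th(x)=\sum_jq_jh_jE(x,x_j)$. We claim that

$$\|T\|^2\lesssim\frac{\epsilon^2}{\tau r}\quad(r\ge2),\qquad\|T\|^2\le(1+o(1))\frac{2\pi\epsilon^2}{\tau}.\tag{E1}$$

Let $y=|x_j|$ and $z=p(y)$. Then $q_j=\pi/(\tau z)$ and $\int_{-1}^1(z-|x|)^{-2}dx\le4Y/\delta$. By Lemma 1, (A2) and (A6),

$$q_j\int_{-1}^1|E(x,x_j)|^2dx\lesssim\frac{\epsilon^2}{\tau^2(Y+\delta)}\left(1+\frac{z}{r\omega\max(y,y_0)^2}\right)\lesssim\frac{\epsilon^2}{\tau^2(Y+\delta)}.\tag{E2}$$

Summing over the $K\le\tau r$ nodes bounds the Hilbert–Schmidt norm and proves the first claim.

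For the second claim, call a node *bad* if $y<\omega^{-1/4}$ or $z>r\sqrt\omega$. There are $O(1+\tau r\omega^{-1/4})$ nodes of the first kind, and they have $Y+\delta\asymp r^2$. Nodes of the second kind have $Y\lesssim1/(\tau r)$, so by (A6) there are $O(\sqrt\omega)$ of them. By (E2), the bad nodes contribute $o(\epsilon^2/\tau)$ to the squared Hilbert–Schmidt norm.

At every other node,

$$\frac{\gamma(y)}{\sqrt{p'(y)/\tau}}\le\sqrt{\frac{z}{r\omega y^3}}=o(1),\qquad\frac{q_j}{yY}\le\frac{\pi z}{r\omega y}=o(1).$$

By the estimates for (B3), $p'$ and $p\pm x$ are constant on the cell containing $y$, up to factors $1+o(1)$.

The choice (9) gives $\zeta^2=-i(-1)^n$ at the nodes, so $(-1)^n\bar\zeta=i\zeta$. Let $h_\pm$ be the entries of $h$ at $\pm y$. In the main terms of (B1) for this pair of nodes, $1/(z-x)$ and $1/(z+x)$ have coefficients

$$c_+=\zeta h_++\bar\zeta h_-,\qquad c_-=i(\zeta h_+-\bar\zeta h_-).$$

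The key identity is

$$|c_+|^2+|c_-|^2=2(|h_+|^2+|h_-|^2).$$

Absorb the error terms by adding $o(1)(|h_+|+|h_-|)$ to $|c_\pm|$. Let $U$ equal $|c_\pm|/\sqrt{p'(y)}$ on the image of the cell under $\pm p$, for each such pair, and let $U=0$ elsewhere. Then $\|U\|_2^2\le(2+o(1))\|h\|^2$. The contribution of these nodes to $|Th(x)|$ is at most

$$(1+o(1))\,\epsilon\sqrt{\frac2{\pi\tau}}\,|\Psi(x)|\,u(x),\qquad u(x)=\int_{|t|>r}\frac{U(t)}{|t-x|}\,dt.$$

The function $u$ is constant on each cell up to a factor $1+o(1)$. By (A5) and the Hilbert transform bound,

$$\int_{-1}^1\Psi^2u^2\le\Big(\frac12+o(1)\Big)\int_{-1}^1u^2\le\Big(\frac12+o(1)\Big)\pi^2\|U\|_2^2.$$

This proves (E1).

**Step 2: inversion.** Given $h$, define $g\in L^2(\mu_0)$ by $g_k=q_k^{-1}\int_{-1}^1g_h\ell_k$. Since $\sum_kh_k\ell_k=\Psi v_h$ for every $h$, (A7) and duality give $\|g\|\le\|g_h\|_2$. Moreover,

$$(F_{\mu_0\mu_0}g)(x_j)=h_j-\int_{-1}^1g_h(t)E(t,x_j)\,dt.$$

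The last term has norm at most $\|T\|\|g_h\|_2$. By (E1), (D3) and Lemma 3, this is $O(\|h\|/r)$ for $r\ge2$. It is also at most $(2^{-1/2}+o(1))\|h\|$.

For $A\ge A_0$, it is therefore at most $0.8\|h\|$. A Neumann series and Lemma 3(i) now give

$$\sigma_K^2(\mu_0,\mu_0)\gtrsim r\epsilon^2/\tau.\tag{E3}$$

**Step 3: integer group sizes.** Let $\mu,\nu$ be the measures of the groupwise arrays. By (10), $M_j\ge\max(1,(M-K)|I_j|/2)$. With (A5) and $q_j\le\pi/K$, this gives $\mu\ge\mu_0/8$. Likewise $\nu\ge\mu_0/8$, so (E3) holds for $(\mu,\nu)$.

It remains to bound $\sigma_1$. If $\tau<1$, use $\sigma_1\le1$. Let $\tau\ge1$. We have $M_j/M\le2/M+|I_j|/2$. By (A1) and (A6), every interval $I$ of length $1/\tau$ satisfies

$$\tau\mu(I)\lesssim1+\frac\tau M(1+\sqrt{\tau\delta})\lesssim B_M:=1+\frac{K\sqrt A}{M}.$$

The same holds for $\nu$ with $B_N$.

Fix a Schwartz function $\psi$ with spectrum in $[-1,1]$ and $|\psi|\ge1$ on $[-1,1]$. For $f=F_{\mu\nu}g$, the product $\psi f$ lies in $PW_{2\tau}$. The Plancherel–Pólya inequality, followed by Schur's test, gives

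$$\int|f|^2d\mu\lesssim B_M\int_{\mathbb R}|\psi f|^2\lesssim B_M\iint_{|y-y'|\le2/\tau}|g(y)g(y')|\,d\nu\,d\nu\lesssim\frac{B_MB_N}{\tau}\|g\|_\nu^2.$$

Thus $\sigma_1^2\lesssim B_MB_N/(1+\tau)$ for all $\tau$. Together with (E3), this proves (a).

For (b), apply the min-max principle to the $K$-dimensional space of the $g_h$. Lemma 3(i) and (iii) give $\sigma_K^2(\mathcal L,\mathcal L)\gtrsim r\epsilon^2/\tau$. Also $\sigma_1^2(\mathcal L,\mathcal L)\le\min(4,2\pi/\tau)$. ∎

*Proof of Corollary 1.* For $A\ge A_0$, combine Theorems 1 and 2, with $M$ and $N$ large.

Let $A<A_0$. Then $r\lesssim1$ by (A3), and $\tau\gtrsim1$, so $R_K(\tau)\asymp1$. By continuity there is $\tau'<\tau$ at which $A=A_0$. The EAT arrays for $\tau'$ fit inside the given apertures and have $\rho_K\gtrsim1$.

For the dense ULA, $\tau\sigma_K^2$ is nondecreasing in $\tau$, and $\tau\sigma_1^2\le2\pi$. So again $\rho_K\gtrsim1$. ∎

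### F. Proof of Theorem 3

As $\delta\to0$, the standard expansions of (6) and (7) give

$$n=\frac{2\tau}{\pi}+\frac{\tau\delta}{2\pi}\Big(\log\frac1\delta+O(1)\Big),\qquad A=\frac{\pi\tau\delta}{4}\,(1+O(\delta)).$$

Hence, for each $A_*>0$, we can choose integers $n=n(\tau)$ such that, as $\tau\to\infty$,

$$A\to A_*,\qquad\delta\to0,\qquad\omega\to\frac{4A_*}{\pi},\qquad n=\frac{2\tau}\pi+\Big(\frac{2A_*}{\pi^2}+o(1)\Big)\log\tau.\tag{F1}$$

Theorem 1 now gives $g_+\le C$. The Rayleigh ULA gives $g_-\ge\Gamma$, and (4) gives $g_-\ge1-\Gamma$.

**The constant 2.** By (A7), $\sigma_1^2(\mu_0,\mathcal L)\le2\pi/\tau$. By Lemma 3(ii) and (D3), $\sigma_n^2(\mu_0,\mathcal L)\ge(2-o(1))\epsilon^2\cdot2\pi/\tau$.

Fix $\eta>0$, let $\Gamma$ be small, and choose $A_*$ so that $(2-\eta)e^{-2A_*}=\Gamma$. Then $\rho_n(\mu_0,\mathcal L)>\Gamma$ for large $\tau$, and the same holds for arrays that approximate these measures. By (F1), $g_-\ge2-\eta$.

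**The constant 4.** Fix a small $\eta>0$. Assume that $\delta\le\eta$ and that $\omega$ is large in terms of $\eta$. Take $\kappa=\frac12$. By (C2), $\|\Xi\|\lesssim\sigma_1$.

On the set $p(y)>r\sqrt\omega$, we have $Y\lesssim1/\tau$ and $\Xi\le\omega^{-1/2}$. By Lemma 2, the restriction of $\Xi$ to this set has norm $O(\omega^{-1/2}\sigma_1)$. Thus (B5) gives

$$\|E-E_0\|\lesssim\omega^{-1/6}\epsilon\,\sigma_1.$$

On $\{X>\eta\}$, expand

$$\frac1{\delta+XY}=\sum_{k\ge0}\frac{(1-X)^kY^k}{(\delta+Y)^{k+1}}.$$

The first $m$ terms have rank at most $m$, and the relative error is at most $(1-\eta)^m$. Use the symmetric expansion on $\{X\le\eta<Y\}$. By (B4), on the union of these two sets $E_0$ equals a kernel of rank at most $4m$ plus a kernel of norm at most $\eta\epsilon\sigma_1$, for some $m=m(\eta)$.

On $\{X\le\eta,\ Y\le\eta\}$ we have $w(x)=1+O(\sqrt\eta)$. For $s\le\eta$, each component of $\{X\le s\}$ has length at most $s/(2-\eta)$. For the restricted measures, Lemma 2 therefore gives

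$$H(t)\le\sigma_1^2\left[(1+O(\eta))\frac{\tau t}{2\pi}+4C_\eta\right].$$

Now use (C1), (B4) and $\int_0^\infty2\sqrt t\,(\delta+t)^{-2}dt=\pi/\sqrt\delta$. This part of $E_0$ has norm at most

$$\big(2+O(\sqrt\eta)+O(\sqrt{C_\eta/\omega})\big)\,\epsilon\,\sigma_1.$$

Altogether, for all $\mu$ and $\nu$,

$$\rho_{n+4m+1}(\mu,\nu)\le(4+O(\sqrt\eta))\,e^{-2A}.$$

Since $m$ does not depend on $\tau$, (F1) gives $g_+\le4+O(\sqrt\eta)$ for all sufficiently small $\Gamma$. ∎

### G. Proof of Theorem 4

Here $r$, $p$ and $\Omega$ refer to the limit $t$. Let $a_*=t\int_1^r|p|$ and $d\theta_*=(t/\pi)\,p\,dx$ on $[-1,1]$. Let $G$ be the Green function of $\Omega$, and write $U^\theta=\int G(\cdot,x)\,d\theta(x)$.

Extend the function

$$a_*+t\operatorname{Re}\sqrt{r^2-z^2}-t\operatorname{Im}\int_1^zp$$

evenly from the upper half-plane. It is bounded, vanishes on $\partial\Omega$, and has Laplacian $-2\pi\theta_*$. It therefore equals $U^{\theta_*}$. In particular,

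$$U^{\theta_*}(x)=a_*+t\sqrt{r^2-x^2}\qquad(|x|\le1).\tag{G1}$$

By symmetry, assume that the receive array occupies the points $\alpha_1,\dots,\alpha_K$. Then $F_{\mu\nu}$ has rank $K$ and $\sum_k\sigma_k^2=1$, so $\sigma_1^2\ge1/K$. By the hypothesis and Corollary 1, $\sigma_K\ge e^{-a_*K-o(K)}$.

For each $j$, choose $g$ with $\|g\|_\nu\le1/\sigma_K$ such that $f=F_{\mu\nu}g$ equals 1 at $\alpha_j$ and 0 at the other points. Then $|f(z)|\le\sigma_K^{-1}e^{\tau|\operatorname{Im}z|}$. Hence $f(z)e^{-\tau\sqrt{r^2-z^2}}$ is bounded by $1/\sigma_K$ in $\Omega$. Dividing out its zeros gives

$$\sum_{l\ne j}G(\alpha_j,\alpha_l)\le\tau\sqrt{r^2-\alpha_j^2}+a_*K+o(K),$$

uniformly in $j$.

Let $\theta$ be any weak limit of the empirical distributions. Truncate $G$, pass to the limit and remove the truncation. By (G1), $U^\theta\le U^{\theta_*}$ on the support of $\theta$. In particular, $\theta$ has finite Green energy.

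We use two standard facts [19, Section II.5]. First, if $\theta$ has finite Green energy and $U^\theta\le U^{\theta_*}$ on its support, then the inequality holds throughout $\Omega$. Second, a difference of two measures of finite Green energy has positive energy unless it is zero.

The Green equilibrium measure $\theta_0$ of $[-1,1]$ has constant potential on $[-1,1]$ and is equivalent to $\mathcal L$. Since $\theta$ and $\theta_*$ both have mass one,

$$\int(U^{\theta_*}-U^\theta)\,d\theta_0=0.$$

The integrand is nonnegative, so $U^\theta=U^{\theta_*}$ almost everywhere on $[-1,1]$. The energy of $\theta-\theta_*$ is then $\int(U^\theta-U^{\theta_*})\,d\theta\le0$. Hence $\theta=\theta_*$. ∎

## References

[1] P. Wang, Y. Li, Y. Peng, S. C. Liew and B. Vucetic, "Non-uniform linear antenna array design and optimization for millimeter wave communications," arXiv:1608.04771, 2016.

[2] F. Bøhagen, P. Orten and G. E. Øien, "Design of optimal high-rank line-of-sight MIMO channels," *IEEE Trans. Wireless Commun.*, vol. 6, 2007.

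[3] P. Wang, Y. Li, X. Yuan, L. Song and B. Vucetic, "Tens of gigabits wireless communications over E-band LoS MIMO channels with uniform linear antenna arrays," *IEEE Trans. Wireless Commun.*, vol. 13, 2014.

[4] E. Torkildson, C. Sheldon, U. Madhow and M. Rodwell, "Nonuniform array design for robust millimeter-wave MIMO links," *Proc. IEEE GLOBECOM*, 2009.

[5] S. Liu, X. Yu, S. Song and K. B. Letaief, "Near-field communication with massive movable antennas: An electrostatic equilibrium perspective," arXiv:2512.21660, 2025.

[6] H. Do, N. Lee and A. Lozano, "Reconfigurable ULAs for line-of-sight MIMO transmission," arXiv:2004.12039, 2020.

[7] H. J. Landau and H. Widom, "Eigenvalue distribution of time and frequency limiting," *J. Math. Anal. Appl.*, vol. 77, 1980.

[8] S. Karnik, J. Romberg and M. A. Davenport, "Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences," *Appl. Comput. Harmon. Anal.*, vol. 55, 2021.

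[9] A. Kulikov and M. Dam Larsen, "Sharp estimates for eigenvalues of localization operators with applications to area laws," arXiv:2603.23832, 2026.

[10] A. Bonami and A. Karoui, "Spectral decay of time and frequency limiting operator," arXiv:1509.02646, 2015.

[11] A. H. Barnett, "How exponentially ill-conditioned are contiguous submatrices of the Fourier matrix?," arXiv:2004.09643, 2020.

[12] R. Shah and J. Urschel, "On the exponential rate of the condition number of Fourier submatrices and Vandermonde matrices," arXiv:2604.15135, 2026.

[13] A. A. Melkman, "n-widths and optimal interpolation of time- and band-limited functions," in *Optimal Estimation in Approximation Theory*, 1977; Part II, *SIAM J. Math. Anal.*, vol. 16, 1985.

[14] H. Xiao, V. Rokhlin and N. Yarvin, "Prolate spheroidal wavefunctions, quadrature and interpolation," *Inverse Problems*, vol. 17, 2001.

[15] L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, 1968.

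[16] B. Muckenhoupt, "Hardy's inequality with weights," *Studia Math.*, vol. 44, 1972.

[17] E. Bombieri and H. Iwaniec, "On the order of ζ(1/2+it)," *Ann. Scuola Norm. Sup. Pisa*, vol. 13, 1986.

[18] J. Kiefer and J. Wolfowitz, "Optimum designs in regression problems," *Ann. Math. Statist.*, vol. 30, 1959.

[19] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
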